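\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem*{theorem*}{Theorem (Informal)}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pip}{PIP}
\DeclareMathOperator{\KL}{KL}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\calP}{\mathcal{P}}\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}\newcommand{\calR}{\mathcal{R}}
\newcommand{\CN}{\mathcal{CN}}
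\newcommand{\bc}{\mathbf{c}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPhi}{\bm{\Phi}}\newcommand{\bPsi}{\bm{\Psi}}
\newcommand{\bphi}{\bm{\phi}}\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bep}{\bm{\epsilon}}\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\bDel}{\bm{\Delta}}

\title{Phase-Only Compressed Sensing with\\ Structured and Non-Gaussian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

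\begin{document}
\maketitle

\begin{abstract}
In phase-only compressed sensing (PO-CS), a nearly $s$-sparse unit vector $\bx\in\R^n$ must be found from the phases of $m$ complex measurements $\bPhi\bx$. The known exact recovery guarantees, including the robust instance optimal bound of Chen, Ng and Scarlett, require i.i.d.\ Gaussian entries in $\bPhi$. We prove a stronger bound for a much wider range of matrices. A linear program that is given no information on the noise recovers every unit vector with error at most $s^{-1/2}\sigma_s(\bx)$, where $\sigma_s(\bx)$ is the $\ell_1$ distance to the $s$-sparse vectors, plus a constant times the \emph{mean} modulus of the noise, computed after a constant fraction of its largest entries is discarded. First, this holds with the optimal $m=O(s\log(en/s))$ for centered i.i.d.\ entries that are not confined to a line and have logarithmically many sub-Gaussian moments. Second, it holds for Gaussian circulant matrices, using any $m=O(s\log^2s\log^2n)$ prescribed rows, or $O(s\log(en/s))$ random rows if $s=O(n/\log^4n)$. This answers a question of Jacques and Feuillen. Third, it holds for $O(s\log(en/s))$ Fourier samples taken through $O(\log n)$ random masks, and we show that $\Omega(\log n)$ bounded masks are necessary for any decoder. The proofs replace the restricted isometry property by a condition on sparse planes, which we verify for structured matrices through a multiscale transport coupling.
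\end{abstract}

\section{Introduction}
A basic result of compressed sensing states that $O(s\log(\frac{en}{s}))$ linear measurements determine every $\bx\in\R^n$ up to an $\ell_2$ error of order $s^{-1/2}\sigma_s(\bx)$ plus the noise level \cite{FR}. Here $\sigma_s(\bx)$ is the $\ell_1$ distance from $\bx$ to the $s$-sparse vectors, and such a bound is called \emph{instance optimal}. The linear theory does not depend on a Gaussian design. Up to logarithmic factors, it covers heavy-tailed entries \cite{LM}, Fourier samples \cite{Bourgain,HR} and random convolutions \cite{KMR,MRW}. The last two model physical devices and admit fast multiplication.

This paper develops a theory of similar scope for phase-only compressed sensing (PO-CS). Let $\bPhi=[\bPhi_1,\dots,\bPhi_m]^*\in\C^{m\times n}$, and let $\sign(a)=a/|a|$, with $\sign(0)=1$, act entrywise. We wish to recover $\bx$ in the unit sphere $\Sn\subset\R^n$ from
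\begin{equation}\label{model}
\breve\bz=\sign(\bPhi\bx+\bep_{(1)})+\bep_{(2)},
\end{equation}
where the pre-sign error $\bep_{(1)}\in\C^m$ and the post-sign error $\bep_{(2)}\in\C^m$ may depend on $(\bPhi,\bx)$.

Boufounos \cite{Bouf} observed exact recovery numerically. Jacques and Feuillen \cite{JF} proved it for a fixed signal, by turning the phases into linear equations whose matrix has the restricted isometry property (RIP). Chen and Ng \cite{CN} made the result uniform over sparse signals, and the phase transition was located in \cite{CLM}. The strongest robustness guarantee is due to Chen, Ng and Scarlett \cite[Thm.~4.1]{CNS}. They take each $\bep_{(j)}$ to be the sum of a vector with entries bounded by $\tau_0$ and a $\zeta_0m$-sparse corruption (bounded by $2$ if $j=2$), for small $\tau_0,\zeta_0$. For $m\ge Cs\log(\frac{en}{s})$, they show that basis pursuit tuned to $(\tau_0,\zeta_0)$ recovers all $\bx\in\Sn$ with error at most
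\begin{equation}\label{old}
\frac{10\sigma_s(\bx)}{\sqrt s}+C\tau_0+C\bigg(\sqrt{\zeta_0\log(e/\zeta_0)}+\sqrt{\frac{s\log(en/s)}{m}}\bigg)\mathbf 1(\zeta_0>0).
\end{equation}

All of these results assume i.i.d.\ Gaussian entries, as do the recent instance optimal bounds for other nonlinear models in \cite{CM}. Jacques and Feuillen \cite[Sec.~5]{JF2} asked for an extension to Fourier and other structured matrices, and proposed partial Gaussian circulant matrices as the first target. The sub-Gaussian and structured cases are also the first open question in \cite[Sec.~5]{CNS}. The existing proofs rely on rotational invariance and on independent rows, and some obstructions are real. For example, the vectors $\be_0$ and $\be_0+\frac13(\be_1+\be_{-1})$ both have positive Fourier transforms, so plain Fourier phases cannot tell their directions apart.

Our estimator is $\bx^\sharp=\hat\bx/\|\hat\bx\|_2$, where $\bw=\sign(\breve\bz)$ and $\hat\bx$ is any solution of the linear program
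\begin{equation}\label{LP}
\min_{\bu\in\R^n}\ \frac1m\sum_{i=1}^m\big|\Im(\overline{w_i}\bPhi_i^*\bu)\big|+\lambda\|\bu\|_1,\quad\text{subject to }\ \frac1m\Re(\bw^*\bPhi\bu)=1.
\end{equation}
If the program is infeasible, $\bx^\sharp$ is an arbitrary unit vector. The program is not new. Apart from the projection $\breve\bz\mapsto\bw$ and the choice of weight, it is the extended linearization of \cite{CNS} with the slack variable eliminated. That paper analyzes it for one fixed sparse signal under pure corruption \cite[Thm.~3.8]{CNS}, and states without proof that it achieves \eqref{old} with the last term removed. Our first contribution is the following guarantee.

\begin{theorem*}
Let $\bPhi$ be any of the random matrices in Table \ref{tab}, and let $\lambda=c_0/\sqrt s$. With high probability, for all $\bx\in\Sn$ and all $\bep_{(1)},\bep_{(2)}\in\C^m$,
\begin{equation}\label{new}
\|\bx^\sharp-\bx\|_2\le\frac{\sigma_s(\bx)}{\sqrt s}+C\,\frac{\sigma_{cm}(\bep_{(1)})+\sigma_{cm}(\bep_{(2)})}{m}.
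\end{equation}
\end{theorem*}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Matrix & Measurements & Also required & Failure probability\\\hline
(M1) Sub-Gaussian & $m\ge Cs\log(\frac{en}s)$ & -- & $Ce^{-cm}$\\\hline
(M2) $p$ moments & $m\ge Csp$ & $p\ge\log(\frac{en}s)$ & $3e^{-p}$\\\hline
(M3) Circulant, fixed rows & $m\ge Cs\Lambda(s)$ & -- & $Ce^{-cm/s}$\\\hline
(M4) Circulant, random rows & $m\ge Cs\log(\frac{en}s)$ & $n\ge Cs\Lambda(s)$ & $Ce^{-cm/s}+\frac1n$\\\hline
(M5) Fourier, $L$ masks & $m\ge Cs\log(\frac{en}s)$ & $L\ge C\log(2n)$ & $Ce^{-cm/s}+e^{-cL}$\\\hline
\end{tabular}
\caption{Conditions for \eqref{new}, with $\Lambda(s)=\log^2(2s)\log^2(2n)$. The matrices are defined in Section \ref{sec:mat}.}\label{tab}
\end{table}

For Gaussian matrices, \eqref{new} improves \eqref{old} at the same order of $m$. The largest noise entry is replaced by the mean, the corruption terms disappear, and the decoder needs neither $\tau_0$ nor $\zeta_0$. For the other matrices in Table \ref{tab}, we know of no earlier exact recovery guarantee, even for one fixed sparse signal without noise. The count in (M3) matches the RIP bound of Krahmer, Mendelson and Rauhut \cite{KMR} for \emph{linear} measurements. For random rows and linear measurements, Mendelson, Rauhut and Ward \cite{MRW} reach the order $s\log(\frac{en}s)$ when $s=O(\sqrt{n/\log n})$. In (M4) we reach it for $s$ up to order $n/\log^4n$.

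Our second contribution is to determine how many masks are needed to remove the Fourier obstruction. Masks are standard in phase retrieval \cite{CLS}, where their optimal number was recently found for a fixed signal \cite{HL}.

\begin{theorem*}
For Fourier phases taken through $L$ bounded masks, a guarantee of the form \eqref{new} with $s\ge4$ requires $L=\Omega(\log n)$, whatever the masks, the sampled frequencies and the decoder.
\end{theorem*}

Both results come from one deterministic condition. Restricted to a plane in $\R^n$, each measurement is a real $2\times2$ matrix. We ask that its least singular value be bounded below on average, for every sparse plane. The condition involves no phases, so the discontinuity of $\sign(\cdot)$ never enters the probabilistic analysis. The main work is to verify it when the rows are strongly dependent. The closest earlier result is the uniform concentration theorem of Cherapanamjeri and Nelson \cite{ChN} for randomized Hadamard transforms, which we discuss in Appendix \ref{app:tech}.

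{\bf Organization.} Section \ref{sec:pre} fixes the models and the tools that we quote. Section \ref{sec:main} proves the deterministic bound and then treats each family of matrices. Section \ref{sec:final} assembles these results into \eqref{new}, and Section \ref{sec:conc} lists what remains open. Appendix \ref{app:A} contains the coupling argument, and Appendix \ref{app:B} proves three auxiliary statements.

\section{Preliminaries}\label{sec:pre}
Throughout, $n\ge2$ and $\bi$ is the imaginary unit. The $s$-sparse vectors of $\R^n$ form the set $\Sigma^n_s$, and $\Sigma^{n,*}_s=\Sigma^n_s\cap\Sn$. For a real or complex vector $\bh$, the vector $\bh_{[k]}$ keeps its $\lfloor k\rfloor$ largest entries, so that $\sigma_k(\bh)=\|\bh-\bh_{[k]}\|_1$. For an integer $t\ge2$ we describe sparse planes by
\[
\calP_t=\{\bX=[\bu,\bv]\in\R^{n\times2}:\ \bX^\top\bX=\bI_2,\ \bX\text{ has at most $t$ nonzero rows}\}.
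\]
Every $\bu\in\Sigma_t^{n,*}$ is the first column of some $\bX\in\calP_t$. Elements of $\C^2$, such as $\bPhi_i^*\bX$, are rows, with Euclidean norm $|\cdot|$. We write $\|\xi\|_{L^q}=(\E|\xi|^q)^{1/q}$, and $\CN(0,1)$ is the circular complex Gaussian law with $\E|\xi|^2=1$. Positive constants $C,c$ may change between occurrences. Unless stated otherwise, they depend only on the parameters $(B,\theta)$ below, and they are absolute for (M3) and (M4).

\subsection{Sensing Matrices}\label{sec:mat}
Fix $B\ge1$ and $\theta\in(0,1]$, and let $\xi$ be a complex random variable with
\begin{equation}\label{adm}
\E\xi=0,\qquad\E|\xi|^2=1,\qquad|\E\xi^2|\le1-\theta.
\end{equation}
Examples are $\CN(0,1)$ and the uniform laws on the unit circle and on $\{\pm1,\pm\bi\}$. Let $\bF=[e^{-2\pi\bi jk/n}]_{j,k}$ be the Fourier matrix, with indices taken modulo $n$.
\begin{itemize}
\item[(M1)] The entries of $\bPhi$ are i.i.d.\ copies of $\xi$, and $\|\xi\|_{L^q}\le B\sqrt q$ for all $q\ge2$.
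\item[(M2)] As in (M1), but the moment bound is assumed only for $2\le q\le p$, where $p\ge8$ is an even integer.
\item[(M3)] $\bPhi$ consists of any $m$ fixed distinct rows of $[g_{j-k}]_{j,k}$, where $g_1,\dots,g_n$ are i.i.d.\ $\CN(0,1)$.
\item[(M4)] $\bPhi$ consists of $m$ rows of $[g_{j-k}]_{j,k}$, drawn independently and uniformly.
\item[(M5)] $\bPhi$ consists of $m$ rows, drawn independently and uniformly, of the matrix $\bPsi\in\C^{Ln\times n}$ that stacks $\bF\diag(\bxi_1),\dots,\bF\diag(\bxi_L)$. The mask entries $\xi_{lk}$ are i.i.d.\ copies of $\xi$, and $|\xi|\le B$.
\end{itemize}

\subsection{Concentration \& Transport Bounds}
Let $\bxi$ have i.i.d.\ $\CN(0,1)$ entries and let $f,f_1,\dots,f_N$ be real $M$-Lipschitz functions. Gaussian concentration \cite[Thms.~5.5, 5.6 and Sec.~2.5]{BLM} gives
\begin{equation}\label{gauss}
\PP\big(f(\bxi)>\E f(\bxi)+r\big)\le e^{-r^2/M^2},\qquad\E\max_{k\le N}\big(f_k(\bxi)-\E f_k(\bxi)\big)\le M\sqrt{\log N}.
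\end{equation}
We also use the bounded differences inequality \cite[Thm.~6.2]{BLM}. If $Z$ is a function of $N$ independent arguments, each of which can change it by at most $1/N$, then each tail of $Z-\E Z$ beyond $r>0$ has probability at most $e^{-2Nr^2}$.

Let $W_2$ be the quadratic Wasserstein distance and $\KL$ the relative entropy. We say that a law $\mu$ on $\C$ satisfies $\mathrm T(a,b)$ if
\begin{equation}\label{transport}
W_2^2(\pi,\mu^{\otimes d})\le ad+b\KL(\pi\|\mu^{\otimes d})\quad\text{for all $d\ge1$ and all laws $\pi$ on $\C^d$}.
\end{equation}
By Talagrand's inequality \cite{Tal}, $\CN(0,1)$ satisfies $\mathrm T(0,1)$. By Marton's inequality \cite{Marton}, \cite[Sec.~8.1]{BLM}, any $\pi$ can be coupled with $\mu^{\otimes d}$ so that the expected number of differing coordinates is at most $\sqrt{d\KL(\pi\|\mu^{\otimes d})/2}$. Together with the AM--GM inequality, this shows that a law supported in $\{|z|\le B\}$ satisfies $\mathrm T(a,2B^4/a)$ for every $a>0$.

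\subsection{Geometry of Complex Phase}
For $a,b\in\C$, the identity $|a|(\sign(a)-\sign(b))=(a-b)+(|b|-|a|)\sign(b)$ gives the familiar bound
\begin{equation}\label{sign}
|a|\,|\sign(a)-\sign(b)|\le2|a-b|.
\end{equation}
In the same way, $\|\bv/\|\bv\|_2-\bu\|_2\le2\|\bv-\bu\|_2$ for $\bu\in\Sn$ and $\bv\neq0$. Define
\[
\nu(a,b)=\text{least singular value of }\begin{bmatrix}\Re a&\Re b\\\Im a&\Im b\end{bmatrix},\qquad\psi=\min\{\nu,1\}.
\]
Both functions are $1$-Lipschitz on $\C^2$, and $\nu(a,b)\le|a|$. The determinant of this matrix is $\Im(\bar ab)$, so $|\Im(\bar ab)|\le\nu(a,b)\,|(a,b)|$. Multiplying the matrix on the left by the unit row $(-\Im w,\Re w)$ shows that
\begin{equation}\label{key}
|\Im(\bar wa)|+|\Im(\bar wb)|\ge\nu(a,b)\qquad\text{whenever }|w|=1.
\end{equation}
The right-hand side does not depend on $w$. This is how the observed phases are eliminated.

\section{Main Results}\label{sec:main}
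The following condition takes the place of the RIP.

\begin{defn}
Let $0<\alpha\le\beta$, $\zeta\in(0,1]$ and $\gamma=\alpha^2/(40\beta)$. A matrix $\bPhi$ has the \emph{planar invertibility property}, written $\bPhi\sim\pip(t,\alpha,\beta,\zeta)$, if
\begin{equation}\label{pip}
\frac1m\sum_{i=1}^m\nu(\bPhi_i^*\bX)\ge\alpha,\qquad\frac1m\sum_{i=1}^m|\bPhi_i^*\bu|\le\beta,\qquad\frac1m\sum_{i\in I}|\bPhi_i^*\bu|\le\gamma
\end{equation}
for all $\bX\in\calP_t$, all $\bu\in\Sigma_t^{n,*}$ and all $I\subset[m]$ with $|I|\le\zeta m$.
\end{defn}

Objectives with an $\ell_1$ data term are known to tolerate outliers and unknown noise levels in linear models \cite{KP,PJ}, and the optimality step below is the usual one. The step specific to PO-CS is the lower bound \eqref{lowerQ}.

\begin{theorem}[Deterministic guarantee]\label{thm:det}
Let $s\ge1$ be an integer, let $\bPhi\sim\pip(t,\alpha,\beta,\zeta)$ with $t\ge\min\{n,10(\beta/\gamma)^2s\}$, and let $\lambda=\gamma/\sqrt s$. Then for all $\bx\in\Sn$ and $\bep_{(1)},\bep_{(2)}\in\C^m$,
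\[
\|\bx^\sharp-\bx\|_2\le\frac{9\beta}{\gamma}\cdot\frac{\sigma_s(\bx)}{\sqrt s}+\frac4\gamma\cdot\frac{\sigma_{\zeta m/3}(\bep_{(1)})}m+\frac{12\beta}{\gamma\zeta}\cdot\frac{\sigma_{\zeta m/3}(\bep_{(2)})}m.
\]
\end{theorem}
\begin{proof}
Dividing $\bPhi,\bep_{(1)},\alpha,\beta,\gamma,\lambda$ by $\beta$ leaves $\bx^\sharp$ unchanged. So we assume $\beta=1$, which gives $\alpha\le1$ and $\gamma=\alpha^2/40$. The PIP of order $n$ implies the PIP of every order, so we also assume $t\ge10s/\gamma^2$. Put
\[
Q_I(\bu)=\frac1m\sum_{i\in I}|\Im(\overline{w_i}\bPhi_i^*\bu)|,\qquad N_I(\bu)=\frac1m\sum_{i\in I}|\bPhi_i^*\bu|,\qquad\ell(\bu)=\frac1m\Re(\bw^*\bPhi\bu),
\]
and omit the subscript when $I=[m]$. Then $Q_I\le N_I$ and $|\ell|\le N$. Sorting a vector $\bh$ into blocks of size $k\le t$ writes $\bh-\bh_{[k]}$ as a sum of $k$-sparse vectors whose $\ell_2$ norms add up to at most $\|\bh\|_1/\sqrt k$. Hence, for $|I|\le\zeta m$,
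\begin{equation}\label{shell}
\max\big\{\|\bh-\bh_{[k]}\|_2,\ N(\bh-\bh_{[k]}),\ \gamma^{-1}N_I(\bh-\bh_{[k]})\big\}\le\|\bh\|_1/\sqrt k.
\end{equation}

{\bf Reduction to a Sparse Signal:} Let $\eta=\sigma_s(\bx)/\sqrt s$ and $\bx_0=\bx_{[2s]}/\|\bx_{[2s]}\|_2$. By \eqref{shell} with $\bh=\bx-\bx_{[s]}$ and $k=s$, both $\|\bx-\bx_{[2s]}\|_2$ and $N(\bx-\bx_{[2s]})$ are at most $\eta$. Also $\|\bx_{[2s]}-\bx_0\|_2=1-\|\bx_{[2s]}\|_2\le\eta$. Thus $\|\bx-\bx_0\|_2\le2\eta$ and $N(\bx-\bx_0)\le2\eta$. We can write
\[
\breve\bz=\sign(\bPhi\bx_0+\bep')+\bep_{(2)},\qquad\bep'=\bep_{(1)}+\bPhi(\bx-\bx_0).
\]
Let $I$ consist of the positions of the $\lfloor\zeta m/3\rfloor$ largest entries of $\bep_{(1)}$, the corresponding positions for $\bep_{(2)}$, and all $i$ with $|\bPhi_i^*\bx_0|>3/\zeta$. Since $N(\bx_0)\le1$, we have $|I|\le\zeta m$. Two applications of \eqref{sign} give
\[
r_i:=\big|\overline{w_i}\bPhi_i^*\bx_0-|\bPhi_i^*\bx_0|\big|=|\bPhi_i^*\bx_0|\,|w_i-\sign(\bPhi_i^*\bx_0)|\le2|\epsilon_i'|+2|\bPhi_i^*\bx_0||\epsilon_{(2),i}|,
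\]
and therefore
\[
\calR:=\frac1m\sum_{i\notin I}r_i\le4\eta+\frac{2\sigma_{\zeta m/3}(\bep_{(1)})}m+\frac{6\sigma_{\zeta m/3}(\bep_{(2)})}{\zeta m}.
\]
It now suffices to prove $\|\bx^\sharp-\bx_0\|_2\le2\calR/\gamma$. This is trivial if $\calR>\gamma$, so assume $\calR\le\gamma$. We have $N_I(\bx_0)\le\gamma$, and $N(\bx_0)\ge\alpha$ because $\nu(a,b)\le|a|$. Consequently
\begin{equation}\label{x0}
Q_{I^c}(\bx_0)\le\calR,\qquad Q(\bx_0)\le2\gamma,\qquad\ell(\bx_0)\ge N(\bx_0)-\calR-2N_I(\bx_0)\ge\alpha/2.
\end{equation}
In particular, \eqref{LP} is feasible.

{\bf Using Optimality:} Let $\bh=\ell(\bx_0)\hat\bx-\bx_0$, so that $\ell(\bh)=0$. By homogeneity, the objective at $\bx_0+\bh$ is at most the objective at $\bx_0$. The triangle inequality gives
\begin{gather*}
Q(\bx_0+\bh)-Q(\bx_0)\ge Q(\bh)-2Q_I(\bh)-2Q_{I^c}(\bx_0),\\
\|\bx_0+\bh\|_1-\|\bx_0\|_1\ge\|\bh\|_1-2\sqrt{2s}\|\bh\|_2.
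\end{gather*}
Hence $Q(\bh)+\lambda\|\bh\|_1\le2\calR+2N_I(\bh)+3\gamma\|\bh\|_2$. Set $k=\lceil9s/\gamma^2\rceil$, $\bv=\bh_{[k]}$ and $\rho=\|\bh\|_1/\sqrt k$. Then $k+2s\le t$ and $\lambda\|\bh\|_1\ge3\rho$, so \eqref{shell} yields
\begin{equation}\label{upperQ}
Q(\bv)+2\rho\le2\calR+5\gamma(\|\bv\|_2+\rho),\qquad|\ell(\bv)|\le\rho.
\end{equation}

{\bf Bounding $Q(\bv)$ from Below:} Write $\bv=a\bx_0+b\bu$ with $[\bx_0,\bu]\in\calP_t$ and $b\ge0$, and let $A=|a|+b\ge\|\bv\|_2$. By \eqref{key} and \eqref{pip}, $Q(\bx_0)+Q(\bu)\ge\alpha$. With \eqref{x0}, this gives
\[
Q(\bv)\ge bQ(\bu)-|a|Q(\bx_0)\ge\alpha b-2\gamma A.
\]
Moreover, $\alpha|a|/2\le|a|\ell(\bx_0)\le|\ell(\bv)|+b|\ell(\bu)|\le\rho+b$, so $\alpha A\le3b+2\rho$. It follows that
\begin{equation}\label{lowerQ}
Q(\bv)\ge(\alpha^2/3-2\gamma)A-\rho\ge11\gamma\|\bv\|_2-\rho.
\end{equation}

{\bf Completing the Proof:} Since $11\gamma\le1$, \eqref{upperQ} and \eqref{lowerQ} imply $6\gamma(\|\bv\|_2+\rho)\le2\calR$. Thus $\|\bh\|_2\le\calR/(3\gamma)$, and $\|\bx^\sharp-\bx_0\|_2\le2\|\bh\|_2\le2\calR/\gamma$.
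\end{proof}

Given the second inequality in \eqref{pip}, a bound like the first is needed by every robust decoder. The proof is in Appendix \ref{app:nec}.

\begin{pro}[Necessity]\label{pro:nec}
Let $\bX\in\calP_n$ have column span $E$, and suppose $\|\bPhi\bu\|_1\le\beta m\|\bu\|_2$ on $E$. Suppose that some map $\mathcal D$ satisfies
\begin{equation}\label{dec}
\|\mathcal D(\sign(\bPhi\bx+\bep))-\bx\|_2\le C_0\|\bep\|_1/m\qquad\text{for all }\bep\in\C^m
\end{equation}
and all unit $\bx\in E$. Then $C_0\beta\ge1$ and $\frac1m\sum_i\nu(\bPhi_i^*\bX)\ge(4\pi C_0^2\beta)^{-1}$.
\end{pro}

To verify the PIP we need only three Lipschitz test functions. For $R\ge0$ let
\[
f_R(a,b)=(|\Re a|-R)_++(|\Im a|-R)_+,
\]
which is $\sqrt2$-Lipschitz. Given $t$ and a random vector $\bphi\in\C^n$, we say that $\bPhi$ is \emph{$(\delta,R)$-close to $\bphi$} if
\begin{equation}\label{close}
\frac1m\sum_{i=1}^mf(\bPhi_i^*\bX)\le\E f(\bphi^*\bX)+\delta\qquad\text{for all }\bX\in\calP_t,\ f\in\{-\psi,f_0,f_R\}.
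\end{equation}

\begin{lem}\label{lem:crit}
For $\alpha_0\in(0,1]$ and $B\ge1$ there are $\delta,R,\alpha,\beta,\zeta>0$, depending only on $(\alpha_0,B)$, with the following property. Suppose $\E\psi(\bphi^*\bX)\ge\alpha_0$ on $\calP_t$ and $\E|\bphi^*\bu|^2\le B^2$ on $\Sn$. If $\bPhi$ is $(\delta,R)$-close to $\bphi$, then $\bPhi\sim\pip(t,\alpha,\beta,\zeta)$.
\end{lem}
\begin{proof}
Take $\alpha=\alpha_0/2$, $\beta=2B$, $\delta=\gamma/4$, $R=B^2/\gamma$ and $\zeta=\gamma/(4R)$. We have $|a|\le f_0\le\sqrt2|a|$ and $|a|-2R\le f_R\le|a|^2/(4R)$. So the first average in \eqref{pip} is at least $\alpha_0-\delta\ge\alpha$, and the second is at most $\sqrt2B+\delta\le\beta$. The third is at most $2R\zeta+B^2/(4R)+\delta=\gamma$.
\end{proof}

For independent rows, closeness follows from symmetrization and contraction (Appendix \ref{app:samp}). The use of logarithmically many moments follows Lecu\'e and Mendelson \cite{LM}.

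\begin{lem}\label{lem:samp}
Let $\bPhi_1,\dots,\bPhi_m$ be i.i.d.\ copies of $\bphi$. Let $2\le t\le n$, $B\ge1$, $\delta\in(0,1)$, $R\ge0$, and let $p$ be an even integer. Assume one of the following, where $C$ is a large absolute constant.
\begin{itemize}
\item[(a)] $\|\phi_j\|_{L^q}\le B\sqrt q$ for all $j$ and $2\le q\le p$, $\ p\ge\log(\frac{en}t)$, and $m\ge C(B/\delta)^2tp$.
\item[(b)] $\|\bphi^*\bu\|_{L^q}\le B\sqrt q$ for all $\bu\in\Sn$ and $2\le q\le p$, $\ p\ge t\log(\frac{en}t)$, and $m\ge C(B/\delta)^2p$.
\end{itemize}
Then $\bPhi$ is $(\delta,R)$-close to $\bphi$ with probability at least $1-3e^{-p}$.
\end{lem}

In the rest of this section $2\le t\le n$. We write $\bPhi\sim\pip(t)$ when the PIP holds with $\alpha,\beta,\zeta$ depending only on $(B,\theta)$.

\subsection{Independent Entries}
We need a lower bound on $\E\psi(\bphi^*\bX)$. We state it for martingales, because that form is required for masks. The proof is in Appendix \ref{app:mart}.

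\begin{lem}\label{lem:mart}
Let $(\calF_k)_{k=0}^n$ be a filtration. Let the row $\bc_k\in\R^2$ be $\calF_{k-1}$-measurable and let $\eta_k\in\C$ be $\calF_k$-measurable. Suppose that, conditionally on $\calF_{k-1}$, $\eta_k$ satisfies \eqref{adm} and $\|\eta_k\|_{L^8}\le\sqrt8B$. Suppose also that $\bGam=\sum_k\bc_k^\top\bc_k$ is $\calF_0$-measurable and has eigenvalues in $[\frac14,4]$. Then $\E\psi(\sum_k\eta_k\bc_k)\ge\alpha_*$, where $\alpha_*\in(0,1]$ depends only on $(B,\theta)$.
\end{lem}

\begin{theorem}[Independent entries]\label{thm:iid}
Under {\rm(M1)}, if $m\ge Ct\log(\frac{en}t)$, then $\bPhi\sim\pip(t)$ with probability at least $1-Ce^{-cm}$. Under {\rm(M2)}, if $p\ge\log(\frac{en}t)$ and $m\ge Ctp$, then $\bPhi\sim\pip(t)$ with probability at least $1-3e^{-p}$.
\end{theorem}
\begin{proof}
Let $\bphi$ be distributed as $\bPhi_1$. Then $\E|\bphi^*\bu|^2=1$ on $\Sn$. Lemma \ref{lem:mart}, with $\bc_k$ the rows of $\bX$, gives $\E\psi(\bphi^*\bX)\ge\alpha_*$. By Lemma \ref{lem:crit}, only closeness remains to be shown. Under (M2) it is Lemma \ref{lem:samp}(a). Under (M1), $\bphi^*\bu$ is a sum of independent centered sub-Gaussian variables, so $\|\bphi^*\bu\|_{L^q}\le C\sqrt q$ for all $q\ge2$. We then apply Lemma \ref{lem:samp}(b), taking $p$ to be the largest even integer not exceeding $cm$.
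\end{proof}

\begin{rem}
The assumption $\theta>0$ cannot be dropped. If $|\E\xi^2|=1$, then $\xi$ lies on a line through the origin and $\sign(\bPhi\bx)$ takes finitely many values, so $\Sigma^{n,*}_2$ cannot be recovered exactly.
\end{rem}

\subsection{Partial Circulant Matrices}
Our main technical result says that, on all sparse planes at once, the rows of a partial circulant matrix look like a Gaussian sample. Let $\bG\in\C^2$ have i.i.d.\ $\CN(0,1)$ entries.

\begin{theorem}[Uniform Gaussian approximation]\label{thm:univ}
For each $\delta\in(0,1)$ there is $C_\delta$ such that the following holds. Let $\bPhi$ follow {\rm(M3)} with $m\ge C_\delta t\Lambda(t)$, and let $f:\C^2\to\R$ be $1$-Lipschitz. Then, with probability at least $1-2e^{-\delta^2m/(8t)}$,
\[
\sup_{\bX\in\calP_t}\Big|\frac1m\sum_{i=1}^mf(\bPhi_i^*\bX)-\E f(\bG)\Big|\le\delta.
\]
\end{theorem}
The proof is given in Appendix \ref{app:circ}.

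\begin{rem}
The choice $f(a,b)=|\Re a|$ gives the $\ell_1/\ell_2$ restricted isometry property for real partial Gaussian circulant matrices. Dirksen, Jung and Rauhut \cite{DJR} proved this property, with explicit dependence on $\delta$, for random rows and $t=O(\sqrt{n/\log n})$. Theorem \ref{thm:univ} allows any set of rows and sparsity up to order $n/\log^4n$.
\end{rem}

\begin{theorem}[Circulant matrices]\label{thm:circ}
Under {\rm(M3)}, if $m\ge Ct\Lambda(t)$, then $\bPhi\sim\pip(t)$ with probability at least $1-Ce^{-cm/t}$. Under {\rm(M4)}, if $n\ge Ct\Lambda(t)$ and $m\ge Ct\log(\frac{en}t)$, then $\bPhi\sim\pip(t)$ with probability at least $1-Ce^{-cm/t}-\frac1n$.
\end{theorem}
\begin{proof}
Let $\bphi$ have i.i.d.\ $\CN(0,1)$ entries, so that $\bphi^*\bX$ is distributed as $\bG$. Take $(\delta,R)$ from Lemma \ref{lem:crit} with $\alpha_0=\E\psi(\bG)$ and $B=1$. The first claim follows from Theorem \ref{thm:univ} applied to $\psi$, $f_0/\sqrt2$ and $f_R/\sqrt2$.

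For (M4) we treat the full matrix first and then subsample, as in \cite{MRW,DJR}. By Theorem \ref{thm:univ} with $m=n$, the full circulant matrix is $(\delta/2,R)$-close to $\bphi$, except with probability $6e^{-cn/t}\le\frac1{2n}$. The variable $e^{|g_k|^2/4}$ has mean $\frac43$ and variance $\frac29$. By Chebyshev's inequality, $\frac1n\sum_ke^{|g_k|^2/4}\le2$ except with probability $\frac1{2n}$. Fix $\bg$ satisfying both events, and let $\tilde\bphi^*$ be a uniformly random row. Each $|\tilde\phi_j|$ is uniform over $|g_1|,\dots,|g_n|$, so $\|\tilde\phi_j\|_{L^q}\le2\sqrt q$ for all $q\ge2$. Apply Lemma \ref{lem:samp}(a) with $p$ the largest even integer not exceeding $cm/t$. Except with probability $Ce^{-cm/t}$, the matrix $\bPhi$ is $(\delta/2,R)$-close to $\tilde\bphi$, and hence $(\delta,R)$-close to $\bphi$.
\end{proof}

\subsection{Masked Fourier Matrices}
Bounded masks admit no Gaussian approximation, since the moduli of the entries of $\bPsi\be_k$ are those of the mask entries. We prove the required lower bound directly, in Appendix \ref{app:mask}. It holds for all planes, sparse or not.

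\begin{theorem}[Invertibility on all planes]\label{thm:allplanes}
Let $\bPsi$ be as in {\rm(M5)} with $L\ge C\log(2n)$. With probability at least $1-e^{-cL}$,
\[
\inf_{\bX\in\calP_n}\frac1{Ln}\sum_{i=1}^{Ln}\psi(\bPsi_i^*\bX)\ge\frac{\alpha_*}2.
\]
\end{theorem}

\begin{theorem}[Masked Fourier matrices]\label{thm:mask}
Under {\rm(M5)}, if $L\ge C\log(2n)$ and $m\ge Ct\log(\frac{en}t)$, then $\bPhi\sim\pip(t)$ with probability at least $1-Ce^{-cm/t}-e^{-cL}$.
\end{theorem}
\begin{proof}
Fix masks for which Theorem \ref{thm:allplanes} holds, and let $\bphi^*$ be a uniformly random row of $\bPsi$. Then $\E\psi(\bphi^*\bX)\ge\alpha_*/2$ and $|\phi_j|\le B$. By Parseval's identity, $\E|\bphi^*\bu|^2=\frac1L\sum_{l,k}|\xi_{lk}|^2u_k^2\le B^2$ on $\Sn$. Now apply Lemmas \ref{lem:crit} and \ref{lem:samp}(a), with $p$ the largest even integer not exceeding $cm/t$.
\end{proof}

No design of the masks can improve the order of $L$.

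\begin{theorem}[$\log n$ masks are necessary]\label{thm:lower}
Let $n\ge4$, let the masks $\bxi_1,\dots,\bxi_L$ be arbitrary with $|\xi_{lk}|\le B$, and let $\bPhi$ consist of any rows of $\bPsi$, possibly repeated. If some map $\mathcal D$ satisfies \eqref{dec} for all $\bx\in\Sigma_4^{n,*}$, then
\[
L\ge\frac{\log(n/4)}{8\log(16C_0B)}.
\]
\end{theorem}
\begin{proof}
Let $q=\lfloor(n/4)^{1/(4L)}\rfloor$ and cut $[-B,B]^2\subset\C$ into $q^2$ equal squares. Classify each $k\in[n]$ by the squares that contain $\xi_{1k},\dots,\xi_{Lk}$. There are at most $q^{2L}\le\sqrt n/2$ classes, so one class has at least $2\sqrt n$ elements and more than $n$ unordered pairs. Two distinct pairs in it satisfy $a+b\equiv a'+b'\pmod n$, and such pairs must be disjoint. Put $\bX=\frac1{\sqrt2}[\be_a+\be_b,\ \be_{a'}+\be_{b'}]\in\calP_4$.

Each row of $\bPhi$ has the form $(\xi_{lk}\omega^k)_k$ with $\omega^n=1$. Both $\omega^a+\omega^b$ and $\omega^{a'}+\omega^{b'}$ are real multiples of a square root of $\omega^{a+b}$. So $\nu$ vanishes at $\frac{\xi_{la}}{\sqrt2}(\omega^a+\omega^b,\ \omega^{a'}+\omega^{b'})$. The two coordinates of this point are within $2B/q$ and $4B/q$ of those of $\bPhi_i^*\bX$, so $\nu(\bPhi_i^*\bX)\le5B/q$ for every $i$. Proposition \ref{pro:nec} applies with $\beta=2B$, and gives $C_0B\ge\frac12$ and $q\le40\pi C_0^2B^2$. Hence $(n/4)^{1/(4L)}\le2q\le(16C_0B)^2$.
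\end{proof}

\section{Robust Instance Optimality}\label{sec:final}
We can now state the first informal theorem precisely.

\begin{theorem}[Uniform recovery under arbitrary errors]\label{thm:main}
Let $\bPhi$ follow one of {\rm(M1)--(M5)}. There are $C,c,c_0>0$, depending only on the model and on $(B,\theta)$, such that the following holds. Let $s\in[n]$, assume the conditions in the corresponding row of Table \ref{tab}, and take $\lambda=c_0/\sqrt s$ in \eqref{LP}. Then, outside an event whose probability is at most the one listed in that row,
\[
\|\bx^\sharp-\bx\|_2\le\frac{\sigma_s(\bx)}{\sqrt s}+C\,\frac{\sigma_{cm}(\bep_{(1)})+\sigma_{cm}(\bep_{(2)})}m,\qquad\forall\,\bx\in\Sn,\ \bep_{(1)},\bep_{(2)}\in\C^m.
\]
\end{theorem}
\begin{proof}
Take $(\alpha,\beta,\zeta)$ from Theorem \ref{thm:iid}, \ref{thm:circ} or \ref{thm:mask}. They do not depend on $t$. Put $s'=\lceil(9\beta/\gamma)^2\rceil s$ and $t=\min\{n,\lceil10(\beta/\gamma)^2s'\rceil\}$. Since $\max\{2,s\}\le t\le Cs$, the conditions in Table \ref{tab} give $\bPhi\sim\pip(t,\alpha,\beta,\zeta)$ with the stated probability. Apply Theorem \ref{thm:det} with $s'$ in place of $s$, so that $\lambda=\gamma/\sqrt{s'}=c_0/\sqrt s$. Finally, $\frac{9\beta}\gamma\sigma_{s'}(\bx)/\sqrt{s'}\le\sigma_s(\bx)/\sqrt s$.
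\end{proof}

\begin{rem}[Recovering \eqref{old}]
The matrix in \cite{CNS} is $\sqrt2$ times an instance of (M1). In the noise model of that paper with $\zeta_0\le c$, we have $\sigma_{cm}(\bep_{(j)})\le m\tau_0$. The error is then at most $s^{-1/2}\sigma_s(\bx)+C\tau_0$, on one event that serves all $(\tau_0,\zeta_0)$. Since $s^{-1/2}\sigma_s(\bx)$ is nonincreasing in $s$, one may use the largest admissible $s$, so $\lambda$ need not depend on the sparsity of the signal either.
\end{rem}

\begin{rem}[Sharpness]
Let $s\ge2$, and take $\bx,\bx'\in\Sigma_s^{n,*}$ at distance $\tau/\beta\le1$. On the PIP event, $\bep_{(1)}=\bPhi(\bx'-\bx)$ has mean modulus at most $\tau$ and makes $\bx$ look like $\bx'$. Every decoder thus has worst-case error at least $\tau/(2\beta)$, which matches the pre-sign term with no logarithmic gap.

The order $s\log(\frac{en}s)$ is also optimal. If $\bPhi\bv=0$ with $\bv\in\Sn$, then $\pm\bv$ give the same observations, so \eqref{new} forces $\|\bv\|_1\ge\sqrt s$. The real kernel has codimension at most $2m$. The lower bound on the Gelfand widths of the $\ell_1$ ball \cite[Ch.~10]{FR} then gives $m\ge cs\log(\frac{en}s)$ once $s$ exceeds an absolute constant.
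\end{rem}

\section{Conclusion}\label{sec:conc}
We showed that robust instance optimal PO-CS follows from average invertibility on sparse planes. We verified this property for sub-Gaussian, heavy-tailed, circulant and masked Fourier matrices, and found the order of the number of masks required. The following questions are not settled here.
\begin{itemize}
\item {\it Other generators.} Theorem \ref{thm:univ} uses the independence of the Fourier coefficients of $\bg$. Does the PIP hold for a circulant matrix with entries in $\{\pm1,\pm\bi\}$?
\item {\it Breakdown point.} Our constants are not optimized, and the tolerated fraction $c$ of corruptions is small. What is the largest fraction that an efficient decoder can tolerate?
\item {\it Prescribed rows.} Can the factor $\Lambda(s)$ in (M3) be reduced to $\log(\frac{en}s)$?
\end{itemize}

\appendix
\section{Uniform Bounds for Structured Matrices (Theorems \ref{thm:univ} \& \ref{thm:allplanes})}\label{app:A}

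\subsection{Technical Contributions}\label{app:tech}
In both theorems, the measurements of $\bX$ are combinations of independent variables $\xi_k$ with weights that depend on $\bX$. For a fixed $\bX$, concentration is governed by the largest weight. For circulant matrices the resulting tail is only $e^{-cm/t}$, so a union bound over a net would require $m$ to exceed $t^2$. The remedy is that large weights take few bits to describe.

{\bf Ideas Taken from Earlier Work:} Bourgain \cite{Bourgain} and Haviv and Regev \cite{HR} approximate each Fourier coefficient at a precision matched to its size, and we use that decomposition in Appendix \ref{app:circ}. Cherapanamjeri and Nelson \cite{ChN} expose the mask entries in decreasing order of the coordinates of the signal, and we use that order in Appendix \ref{app:mask}. They obtain uniform concentration of Lipschitz functions of one signal with $O(\log^5n)$ real Gaussian masks. Sequential couplings go back to \cite{Marton,Tal}, and bounding the bias of a data-dependent choice by its information content appears in \cite{RZ}.

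{\bf The New Step:} We let $\bX$ be the worst plane, as a function of $\bxi$, and reveal it in stages. At each stage we move one block of $\bxi$ slightly, so that it becomes a fresh sample given the past. The blocks are disjoint, so the squared costs add up. This is what gives a single logarithm in $L$. After the move, every measurement is a martingale with nearly deterministic total covariance. It is then enough to study one measurement at a time, and the dependence between rows plays no further role.

\subsection{A Multiscale Coupling}
\begin{lem}\label{lem:couple}
Let $\bxi\sim\mu^{\otimes N}$, where $\mu$ satisfies $\mathrm T(a,b)$. Let $T_1,\dots,T_J$ be measurable functions of $\bxi$ such that $T_j$ takes at most $e^{h_j}$ values and determines $T_{j-1}$. Let $S_1,\dots,S_J$ partition $[N]$, where each $S_j$ is a possibly empty set determined by $T_j$. Then, on an extended probability space, there are $\bxi'\in\C^N$ and $\sigma$-fields $\calG_1\subset\dots\subset\calG_{J+1}$ such that for each $j\le J$:
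\begin{itemize}
\item[(i)] $T_j$ is $\calG_j$-measurable and $\bxi'_{S_j}$ is $\calG_{j+1}$-measurable. Given $\calG_j$, the entries of $\bxi'_{S_j}$ are i.i.d.\ with law $\mu$.
\item[(ii)] $\E\big[\|(\bxi-\bxi')_{S_j}\|_2^2\,\big|\,T_j\big]\le a|S_j|+b(h_j+E_j)$, where $E_j\ge0$ and $\E E_j\le1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V_1,\dots,V_J$ be independent uniform variables, independent of $\bxi$. For $j\le J$ set
\[
\calG_j=\sigma(T_j,\ \bxi_{S_1},\dots,\bxi_{S_{j-1}},\ V_1,\dots,V_{j-1}),
\]
and set $\calG_{J+1}=\sigma(\bxi,V_1,\dots,V_J)$.

Fix $j$ and a value $\tau$ with $p_j(\tau):=\PP(T_j=\tau)>0$. On $\{T_j=\tau\}$ the sets $S=S_j$ and $A=S_1\cup\dots\cup S_{j-1}$ are deterministic. The conditional law of $\bxi$ on this event has relative entropy $\log(1/p_j(\tau))$ with respect to $\mu^{\otimes N}$. Let $\pi_{\tau,\by}$ be the law of $\bxi_S$ given $T_j=\tau$ and $\bxi_A=\by$. The chain rule for relative entropy gives
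\begin{equation}\label{chain}
\E\big[\KL(\pi_{\tau,\bxi_A}\|\mu^{\otimes S})\,\big|\,T_j=\tau\big]\le\log(1/p_j(\tau)).
\end{equation}
Choose a $W_2$-optimal coupling of $\pi_{\tau,\by}$ and $\mu^{\otimes S}$, measurably in $\by$ \cite[Cor.~5.22]{Vil}. Take $\by=\bxi_A$, and use $V_j$ to draw $\bxi'_S$ from the law of the second component given that the first equals $\bxi_S$. The variables $V_1,\dots,V_{j-1}$ are independent of $(\bxi,V_j)$. So, given $\calG_j$, the pair $(\bxi_S,\bxi_S')$ follows the chosen coupling. This proves (i).

By \eqref{transport} and \eqref{chain}, the inequality in (ii) holds with $E_j=(\log(1/p_j(T_j))-h_j)_+$. Finally, $\PP(E_j>r)\le e^{h_j}e^{-h_j-r}=e^{-r}$ for $r\ge0$, so $\E E_j\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}\label{app:circ}
\begin{proof}
Let $\bxi=\bF\bg/\sqrt n$, which has i.i.d.\ $\CN(0,1)$ entries. Let $\bU$ consist of the $m$ chosen rows of $\bF^*/\sqrt n$, so that $\bU$ has operator norm $1$ and $|U_{ik}|^2=1/n$. By the convolution theorem,
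\[
\bPhi\bX=\bU\diag(\bxi)\bH,\qquad\bH=\bF\bX\in\C^{n\times2}.
\]
For an $n\times2$ matrix, write $\bH(k)$ for its $k$-th row and $\|\bH\|_\infty=\max_k|\bH(k)|$. For $\bX\in\calP_t$ we have $\bH^*\bH=n\bI_2$ and $\|\bH\|_\infty\le\sqrt{2t}$.

Let $Z=\sup_{\bX\in\calP_t}\frac1m\sum_if(\bPhi_i^*\bX)-\E f(\bG)$. This is a $\sqrt{2t/m}$-Lipschitz function of $\bxi$. By \eqref{gauss}, and since $f$ can be replaced by $-f$, it suffices to prove $\E Z\le\delta/2$. By continuity and monotone convergence we may restrict the supremum to a finite set, where a maximizer can be chosen measurably. So let $\bX=\bX(\bxi)\in\calP_t$ be any measurable function of $\bxi$. We will show that, for $\varepsilon\in(0,\frac16]$,
\begin{equation}\label{goal}
\E\frac1m\sum_if(\bPhi_i^*\bX)-\E f(\bG)\le C\sqrt\varepsilon\qquad\text{if }m\ge J^2D/\varepsilon^4,
\end{equation}
where $J=\lceil\log_2(t/\varepsilon)\rceil$ and $D=Ct\log^2(2n)$. The theorem follows by taking $\varepsilon=c\delta^2$. We set $K=\sqrt J/\varepsilon\ge6$ and $\rho_j=2^{-j}\sqrt{2t}$.

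{\bf Building the Nets:} We use Maurey's empirical method, as in \cite{KMR}. Let $0<\rho\le\sqrt{2t}$. Each $\bu\in\Sigma_t^{n,*}$ is the mean of a random vector with values in $\{0,\pm\sqrt t\be_1,\dots,\pm\sqrt t\be_n\}$. Let $\bar\bu$ be the average of $r=\lceil32t\log(8n)/\rho^2\rceil$ independent copies. By Hoeffding's inequality, with probability at least $\frac12$ all real and imaginary parts of $\bF(\bar\bu-\bu)$ are at most $\rho/4$ in modulus. Hence $\calP_t$ is covered by $(2n+1)^{2r}$ balls of radius $\rho/2$ in the norm $\|\bF\,\cdot\,\|_\infty$. It therefore contains a $\rho$-net of log-cardinality at most $Ct\log^2(2n)/\rho^2$.

For $1\le j\le J$, let $\bX_j$ be a nearest point to $\bX$ in a fixed such $\rho_j$-net, with ties broken by a fixed rule. Put $\bH_j=\bF\bX_j$ and $\bH_0=0$. Then
\[
\|\bH-\bH_j\|_\infty\le\rho_j\quad(j\ge0),\qquad\|\bH_j-\bH_{j-1}\|_\infty\le3\rho_j\quad(j\ge1).
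\]
Summing a geometric series, $T_j=(\bX_1,\dots,\bX_j)$ takes at most $e^{h_j}$ values, where $h_j=D/\rho_j^2\ge1$.

{\bf Freezing the Frequencies:} Assign $k\in[n]$ to $S_j$, where $j$ is the first index in $\{1,\dots,J-1\}$ with $|\bH_j(k)|\ge K\rho_j$. If there is no such index, assign $k$ to $S_J$. Define $\tilde\bH(k)=\bH_j(k)$ for $k\in S_j$. Both $S_j$ and these rows are determined by $T_j$. For $k\in S_j$ we have $|\bH_{j-1}(k)|<K\rho_{j-1}$, and so
\begin{equation}\label{levels}
|\tilde\bH(k)|\le(2K+3)\rho_j\le4K\rho_j,\qquad\text{and}\quad|\bH(k)|\ge(K-1)\rho_j\ge\frac{K\rho_j}2\ \text{ if }j<J.
\end{equation}
Let $\bDel_j$ equal $\bH_j-\bH_{j-1}$ on the rows in $S_1\cup\dots\cup S_{j-1}$, and zero elsewhere. It is determined by $T_j$, and
\[
\bH-\tilde\bH=(\bH-\bH_J)+\sum_{j=2}^J\bDel_j.
\]
For $k\in S_l$ with $l<J$, \eqref{levels} gives $\sum_j|\bDel_j(k)|^2\le9\sum_{j>l}\rho_j^2\le3\rho_l^2\le12|\bH(k)|^2/K^2$. For $k\in S_J$ this sum is zero. Thus $\sum_j\|\bDel_j\|_F^2\le24n/K^2$. By Cauchy--Schwarz and $\rho_J\le\varepsilon$,
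\begin{equation}\label{resid}
\sum_j\|\bDel_j\|_F\le5\varepsilon\sqrt n,\qquad\|\bH-\tilde\bH\|_F\le6\varepsilon\sqrt n.
\end{equation}

{\bf Bounding the Approximation Error:} For a deterministic $\bDel$, the function $\bxi\mapsto\|\bU\diag(\bxi)\bDel\|_F$ is $\|\bDel\|_\infty$-Lipschitz and has mean at most $\sqrt{m/n}\,\|\bDel\|_F$. We apply \eqref{gauss} to the at most $e^{h_j}$ values of $\bDel_j$ and obtain
\[
\E\|\bU\diag(\bxi)\bDel_j\|_F\le\sqrt{m/n}\ \E\|\bDel_j\|_F+3\sqrt D.
\]
Next, $\bX-\bX_J$ has at most $2t$ nonzero rows, and $\|\bX-\bX_J\|_F\le\rho_J$ by Parseval's identity. Hence
\[
\|\bU\diag(\bxi)(\bH-\bH_J)\|_F=\|\bPhi(\bX-\bX_J)\|_F\le\sqrt{2t}\,\rho_J\max_k\|\bPhi\be_k\|_2\le2\varepsilon\max_k\|\bPhi\be_k\|_2.
\]
Each column of $\bPhi$ consists of $m$ distinct entries of $\bg$. By \eqref{gauss}, the last maximum has mean at most $\sqrt m+\sqrt{\log n}\le2\sqrt m$. Together with \eqref{resid}, this gives
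\begin{equation}\label{err1}
\E\|\bU\diag(\bxi)(\bH-\tilde\bH)\|_F\le9\varepsilon\sqrt m+3J\sqrt D\le10\varepsilon\sqrt m.
\end{equation}

{\bf Applying the Coupling:} Take $\bxi'$ from Lemma \ref{lem:couple} with $(a,b)=(0,1)$, and let $\bY=\bU\diag(\bxi')\tilde\bH$. By \eqref{levels},
\begin{equation}\label{err2}
\E\|\bU\diag(\bxi-\bxi')\tilde\bH\|_F^2\le\sum_{j=1}^J16K^2\rho_j^2(h_j+1)\le32K^2JD\le36\varepsilon^2m.
\end{equation}
Let $\bY_i$ be the $i$-th row of $\bY$. By \eqref{err1}, \eqref{err2} and Cauchy--Schwarz,
\begin{equation}\label{err3}
\E\frac1m\sum_i|f(\bPhi_i^*\bX)-f(\bY_i)|\le\frac1{\sqrt m}\E\|\bPhi\bX-\bY\|_F\le16\varepsilon.
\end{equation}

{\bf The Law of One Row:} Fix $i$, and write $\bY_i=\sum_{j\le J}\bZ_j$ with $\bZ_j=\sum_{k\in S_j}U_{ik}\xi_k'\tilde\bH(k)$. The row $\bZ_j$ is $\calG_{j+1}$-measurable. Given $\calG_j$, it is a centered circular Gaussian with the $\calG_j$-measurable covariance
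\[
\bGam_j=\frac1n\sum_{k\in S_j}\tilde\bH(k)^*\tilde\bH(k).
\]
By \eqref{resid}, the eigenvalues of $\sum_{j\le J}\bGam_j=\tilde\bH^*\tilde\bH/n$ lie in $[(1-6\varepsilon)^2,(1+6\varepsilon)^2]$. So
\[
\bGam_{J+1}:=(1+6\varepsilon)^2\bI_2-\sum_{j\le J}\bGam_j
\]
is positive semidefinite, with trace at most $48\varepsilon$. Let $\bZ_{J+1}=\bG'\bGam_{J+1}^{1/2}$, where $\bG'$ is a copy of $\bG$ independent of $\calG_{J+1}$. For any column $\by\in\C^2$, conditioning successively on $\calG_{J+1},\dots,\calG_1$ gives
\[
\E\prod_{j=1}^{J+1}\exp\Big(\bi\Re(\bZ_j\by)+\tfrac14\by^*\bGam_j\by\Big)=1.
\]
The sum $\sum_{j\le J+1}\bGam_j$ is deterministic. This identity therefore determines the characteristic function of $\bY_i+\bZ_{J+1}$, and shows that it has the law of $(1+6\varepsilon)\bG$. It follows that $|\E f(\bY_i)-\E f(\bG)|\le\sqrt{48\varepsilon}+6\sqrt2\,\varepsilon$. With \eqref{err3}, this proves \eqref{goal}.
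\end{proof}

\subsection{Proof of Theorem \ref{thm:allplanes}}\label{app:mask}
\begin{proof}
Let $Z$ be the infimum in the statement. Changing one mask changes $Z$ by at most $1/L$. By the bounded differences inequality, it suffices to show $\E Z\ge\frac34\alpha_*$. As in Appendix \ref{app:circ}, we may work with an arbitrary measurable $\bX=\bX(\bxi)\in\calP_n$, where $\bxi=(\xi_{lk})\in\C^{Ln}$. Index the rows of $\bPsi$ by pairs $(l,i)$, so that $\bPsi_{l,i}^*\bX=\sum_kF_{ik}\xi_{lk}\bX(k)$. Put $\varepsilon=\alpha_*/(4B+16)$.

{\bf Describing the Plane in Stages:} Let $q=\lceil\sqrt{2n}/\varepsilon\rceil$. Round the entries of $\bX$ toward zero to multiples of $1/q$, and call the result $\tilde\bX$. Then $\|\bX-\tilde\bX\|_F\le\varepsilon$, the columns of $\tilde\bX$ have norm at most $1$, and $\bGam=\tilde\bX^\top\tilde\bX$ has eigenvalues in $[\frac14,4]$. List the rows of $\tilde\bX$ as $\bc_k=\tilde\bX(\pi_k)$ with $|\bc_1|\ge\dots\ge|\bc_n|$, breaking ties by index. For $1\le j\le J=\lfloor\log_2n\rfloor+1$, and with $k$ ranging over $[n]$, define
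\[
T_j=\big(\bGam,(\pi_k,\bc_k)_{k<2^j}\big),\qquad S_j=[L]\times\{\pi_k:2^{j-1}\le k<2^j\},\qquad\kappa_j=|\bc_{2^{j-1}}|.
\]
The variable $T_j$ takes at most $(2q^2+1)^3(n(2q+1)^2)^{2^j}$ values. So we may take $h_j=2^jD$ with $D=C\log(2n)\ge1$. Moreover, $T_j$ determines $S_j$ and $\kappa_j$, and $|S_j|\le2^jL$. For $j\ge2$, monotonicity gives $2^j\kappa_j^2\le4\sum_{2^{j-2}<k\le2^{j-1}}|\bc_k|^2$. Hence
\begin{equation}\label{kappa}
\sum_{j=1}^J2^j\kappa_j^2\le4\|\tilde\bX\|_F^2\le8,\qquad\text{and in particular }\kappa_j^2\le8\cdot2^{-j}.
\end{equation}

{\bf Applying the Coupling:} Take $\bxi'$ from Lemma \ref{lem:couple} with $a=\varepsilon^2$ and $b=2B^4/\varepsilon^2$. Put $\bY_{l,i}=\sum_kF_{ik}\xi_{lk}'\tilde\bX(k)$. By Parseval's identity, Lemma \ref{lem:couple}(ii) and \eqref{kappa},
\begin{align*}
\E\frac1{Ln}\sum_{l,i}|\bPsi_{l,i}^*\tilde\bX-\bY_{l,i}|^2&=\frac1L\E\sum_{l,k}|\xi_{lk}-\xi_{lk}'|^2|\tilde\bX(k)|^2\\
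&\le\frac1L\E\sum_j\kappa_j^2\big(a2^jL+b2^jD+bE_j\big)\le8a+\frac{8b(D+1)}L.
\end{align*}
This is at most $16\varepsilon^2$ when $L\ge C\log(2n)$. Parseval's identity also gives $\frac1{Ln}\|\bPsi(\bX-\tilde\bX)\|_F^2\le B^2\varepsilon^2$. Since $\psi$ is $1$-Lipschitz and $(B+4)\varepsilon=\alpha_*/4$,
\begin{equation}\label{maskerr}
\E\frac1{Ln}\sum_{l,i}\psi(\bPsi_{l,i}^*\bX)\ge\min_{l,i}\E\psi(\bY_{l,i})-\frac{\alpha_*}4.
\end{equation}

{\bf Completing the Proof:} Fix $(l,i)$ and let $\eta_k=F_{i,\pi_k}\xi'_{l,\pi_k}$, so that $\bY_{l,i}=\sum_k\eta_k\bc_k$. For $2^{j-1}\le k<2^j$, let $\calF_{k-1}$ be generated by $\calG_j$ and $\eta_1,\dots,\eta_{k-1}$. Let $\calF_n=\calG_{J+1}$. By Lemma \ref{lem:couple}(i), this is a filtration to which $(\eta_k)$ is adapted. The pair $(\pi_k,\bc_k)$ is $\calF_{k-1}$-measurable, and $\xi'_{l,\pi_k}$ has the law of $\xi$ given $\calF_{k-1}$. Multiplication by the unimodular number $F_{i,\pi_k}$ preserves \eqref{adm}. Finally, $\sum_k\bc_k^\top\bc_k=\bGam$ is part of $T_1$, so it is $\calF_0$-measurable. Lemma \ref{lem:mart} gives $\E\psi(\bY_{l,i})\ge\alpha_*$, and \eqref{maskerr} finishes the proof.
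\end{proof}

\section{Deferred Proofs (Proposition \ref{pro:nec}, Lemmas \ref{lem:samp} \& \ref{lem:mart})}\label{app:B}

\subsection{Proof of Proposition \ref{pro:nec}}\label{app:nec}
\begin{proof}
The signals $\pm\bx$ with errors $\mp\bPhi\bx$ give the same observations. So $2\le2C_0\beta$, which is the first claim. Put $\varphi=1/(2C_0\beta)\le\frac12$.

The real-linear map $\bu\mapsto\bPhi_i^*\bu$ from $E$ to $\C$ has singular values $b_i\ge\nu_i=\nu(\bPhi_i^*\bX)$. It is within operator distance $\nu_i$ of a rank-one map $M_i\bu=b_i\langle\bq_i,\bu\rangle\omega_i$, where $\bq_i\in E$ is a unit vector and $|\omega_i|=1$. Let $\bar\nu=\frac1m\sum_i\nu_i$. Bounding $b_i$ by the sum of the moduli of the two entries of $\bPhi_i^*\bX$ gives $\frac1m\sum_ib_i\le2\beta$.

Draw $\bx$ uniformly from the unit circle of $E$, and let $\bx'$ be its rotation by the angle $\varphi$. The set $I=\{i:\langle\bq_i,\bx\rangle\langle\bq_i,\bx'\rangle\le0\}$ contains each $i$ with probability $\varphi/\pi$. Fix a realization with $\frac1m\sum_{i\in I}b_i\le2\beta\varphi/\pi$. Let $y_i=M_i\bx$ for all $i$. Let $y_i'=M_i\bx'$ for $i\notin I$, and $y_i'=y_i$ for $i\in I$. Then $\sign(\by)=\sign(\by')$, while
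\[
\frac1m\|\by-\bPhi\bx\|_1\le\bar\nu,\qquad\frac1m\|\by'-\bPhi\bx'\|_1\le\bar\nu+\frac{2\beta\varphi^2}\pi.
\]
Applying \eqref{dec} to both signals gives
\[
\frac{2\varphi}\pi\le\|\bx-\bx'\|_2\le2C_0\bar\nu+\frac{2C_0\beta\varphi^2}\pi=2C_0\bar\nu+\frac\varphi\pi.
\]
Hence $\bar\nu\ge\varphi/(2\pi C_0)=(4\pi C_0^2\beta)^{-1}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:samp}}\label{app:samp}
\begin{proof}
All constants in this proof are absolute. Let $\chi_i,\chi_{ik}$ be independent random signs. We quote two contraction principles. For a bounded $\mathcal A\subset\R^m$ and a $1$-Lipschitz $f:\R\to\R$ with $f(0)=0$, \cite[Thm.~4.12]{LT} gives
\begin{equation}\label{con1}
\Big\|\sup_{\by\in\mathcal A}\big|\sum_i\chi_if(y_i)\big|\Big\|_{L^p}\le2\Big\|\sup_{\by\in\mathcal A}\big|\sum_i\chi_iy_i\big|\Big\|_{L^p}.
\end{equation}
For a bounded $\mathcal A\subset(\R^4)^m$ and a $1$-Lipschitz $f:\R^4\to\R$, \cite{Maurer} gives
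\begin{equation}\label{con2}
\E\sup_{\by\in\mathcal A}\sum_i\chi_if(\by_i)\le\sqrt2\,\E\sup_{\by\in\mathcal A}\sum_{i,k}\chi_{ik}y_{ik}.
\end{equation}

{\bf A Moment Bound:} Let $\bh$ be either $m^{-1/2}\sum_i\chi_i\Re\bPhi_i$ or $m^{-1/2}\sum_i\chi_i\Im\bPhi_i$, and let $W=\sup_{\bu\in\Sigma_t^{n,*}}\langle\bh,\bu\rangle=\|\bh_{[t]}\|_2$. Suppose $\|\bphi^*\bu\|_{L^q}\le B\sqrt q$ for $2\le q\le p$. Then the summands $\chi_i\langle\Re\bPhi_i,\bu\rangle$ and $\chi_i\langle\Im\bPhi_i,\bu\rangle$ are symmetric, and their even moments up to order $p$ are at most those of a centered Gaussian with standard deviation $CB$. Expanding the $p$-th power shows that $\|\langle\bh,\bu\rangle\|_{L^p}\le CB\sqrt p$.

In case (a), $W^p\le t^{p/2-1}\sum_j|h_j|^p$ and $(n/t)^{1/p}\le e$, so $\|W\|_{L^p}\le CB\sqrt{tp}$. In case (b), take a $\frac12$-net of the unit sphere on each support of size $t$. The union $\mathcal N$ has at most $(5en/t)^t\le(5e)^p$ points, and $W\le2\max_{\bu\in\mathcal N}|\langle\bh,\bu\rangle|$. Thus $\|W\|_{L^p}\le CB\sqrt p$. In both cases the assumption on $m$ gives $\|W\|_{L^p}\le\delta\sqrt m/24$.

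{\bf The Test Functions:} Each of $f_0,f_R$ is a sum of two functions covered by \eqref{con1}. By symmetrization, the largest deviation in \eqref{close} has $L^p$ norm at most $2\cdot2\cdot2\cdot\delta/24\le\delta/e$. By Markov's inequality it exceeds $\delta$ with probability at most $e^{-p}$.

For $f=-\psi$, symmetrization and \eqref{con2} bound the mean of the largest one-sided deviation by $2\cdot\sqrt2\cdot4\cdot\delta/24\le\delta/2$. Since $0\le\psi\le1$, the bounded differences inequality shows that it exceeds $\delta$ with probability at most $e^{-\delta^2m/2}\le e^{-p}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mart}}\label{app:mart}
\begin{proof}
Write $\bc_k=(u_k,v_k)$, $\bY_k=(a_k,b_k)=\sum_{l\le k}\eta_l\bc_l$ and $d_k=\Im(\overline{a_k}b_k)$. Let $\E_k$ denote expectation given $\calF_k$.

{\bf The Second Moment of the Determinant:} Since $u_k$ and $v_k$ are real,
\[
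d_k-d_{k-1}=\Im(\eta_k\overline{P_k}),\qquad P_k=v_ka_{k-1}-u_kb_{k-1}.
\]
So $(d_k)$ is a martingale, and
\[
\E_{k-1}(d_k-d_{k-1})^2=\tfrac12\Big(|P_k|^2-\Re\big(\overline{P_k}^{\,2}\,\E_{k-1}\eta_k^2\big)\Big)\ge\tfrac\theta2|P_k|^2.
\]
Define the Hermitian forms $q_l(a,b)=|v_la-u_lb|^2$ and $Q_k=\sum_{l>k}q_l$. Summation by parts gives
\[
\sum_l|P_l|^2=\sum_lq_l(\bY_{l-1})=\sum_k\big(Q_k(\bY_k)-Q_k(\bY_{k-1})\big).
\]
Although $Q_k$ is built from future coefficients, it depends on them only through $\bGam-\sum_{l\le k}\bc_l^\top\bc_l$. It is therefore $\calF_{k-1}$-measurable, and $\E_{k-1}[Q_k(\bY_k)-Q_k(\bY_{k-1})]=Q_k(\bc_k)$. By Lagrange's identity,
\[
\sum_kQ_k(\bc_k)=\sum_{k<l}(u_kv_l-u_lv_k)^2=\det\bGam\ge\tfrac1{16}.
\]
We conclude that $\E d_n^2\ge\theta/32$.

{\bf Passing to $\psi$:} For a real martingale with differences $D_k$, the Burkholder--Rosenthal inequality \cite[Thm.~21.1]{Burk} states that
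\[
\E\Big|\sum_kD_k\Big|^8\le C\,\E\Big(\sum_k\E_{k-1}D_k^2\Big)^4+C\sum_k\E D_k^8.
\]
We apply it to the four real coordinates of $\bY_n$. Since $\sum_k|\bc_k|^2\le8$, this gives $\E|\bY_n|^8\le C$. Moreover,
\[
d_n^2\le\nu(\bY_n)^2|\bY_n|^2\le\psi(\bY_n)(1+|\bY_n|^2)^2.
\]
By Cauchy--Schwarz and $\psi^2\le\psi$, we obtain $(\theta/32)^2\le\E\psi(\bY_n)\cdot\E(1+|\bY_n|^2)^4\le C\,\E\psi(\bY_n)$.
\end{proof}

\end{document}
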